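\documentclass[12pt,a4paper]{article}

\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\proj}{\mathbb{P}}
\newcommand{\cpx}{\mathbb{C}}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\olo}{\mathcal{O}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ddc}{\tfrac{i}{2\pi}\partial\bar\partial}

\begin{document}
\title{A short proof of K-stability for constant scalar curvature K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
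\maketitle

\begin{abstract}
\noindent
We give a short proof of Stoppa's theorem that constant scalar curvature and
discrete automorphisms imply K-stability. The analysis it uses is the expansion
of the Bergman function and the solution of one linear elliptic equation.
\end{abstract}

\section{Introduction}
Let $L$ be an ample line bundle on a connected projective manifold $X$.
Donaldson \cite{don_calabi} showed that a constant scalar curvature K\"ahler
(cscK) metric in $c_1(L)$ forces the Donaldson-Futaki invariant $F(\X)$ of every
test configuration to be nonnegative. The subject of this note is the strict
inequality.

\begin{theorem}[Stoppa \cite{stoppa}, \cite{stoppa_note}]\label{main}
Suppose that $\Aut(X,L)$ is discrete and that there is a cscK metric in
$c_1(L)$. Then $(X,L)$ is K-stable: every test configuration has $F(\X)\geq 0$,
and $F(\X)>0$ unless $\X$ is trivial in codimension $2$. Moreover $F(\X)>0$ for
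every nontrivial normal test configuration.
\end{theorem}

\begin{remark}
In \cite{stoppa} only the trivial test configuration is excluded. Li and Xu
\cite{lixu} observed that this is too much to ask, since there are nontrivial,
nonnormal test configurations which are trivial in codimension $2$ and have
$F=0$. Theorem \ref{main} is the statement as corrected in \cite{stoppa_note}.
We make no normality assumption, and we allow $\dim X=1$.
\end{remark}

There are two established routes to this theorem. Stoppa blows up a well chosen
point $q\in X$. He combines Donaldson's theorem with the gluing theorem of
Arezzo and Pacard \cite{arezzo} and a formula for the Donaldson-Futaki invariant
of a blowup \cite{stoppa_blowups}; this method is developed further in
\cite{gabor_filt} and \cite{dervan_ross}. The second route, due to Berman,
Darvas and Lu \cite{bdl}, goes through the convexity of the K-energy on finite
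energy potentials, the regularity of its minimisers and its slope along a test
configuration; see also \cite{bhj}, \cite{dyrefelt}. It needs more theory and
gives stronger conclusions. In addition, a preprint of Mabuchi \cite{mabuchi}
approaches the problem through weighted balanced metrics and the second
derivative of the Chow norm.

Our proof uses no blowups, balanced metrics or pluripotential theory. A test
configuration assigns weights $w_i$ to a suitable $L^2$-orthonormal basis
$\{s_i\}$ of $H^0(X,L^k)$, and so defines functions
\begin{equation}\label{Hk}
H_k=\frac{\sum_i w_i|s_i|^2}{k\sum_i|s_i|^2}
\end{equation}
on $X$ (details are in Section \ref{theory}). Let $n=\dim X$, let $a_0$ be the
volume of $X$, and write $S(\om)$ for the scalar curvature and $\widehat S$ for
its average. The following inequality is implicit in \cite{don_calabi}.

\begin{proposition}\label{bound}
For every test configuration and every K\"ahler form $\om\in c_1(L)$,
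\[
a_0F(\X)\ \geq\ \limsup_{k\to\infty}\int_X H_k\,\big(S(\om)-\widehat S\big)\frac{\om^n}{n!}.
\]
\end{proposition}

At the cscK metric this says $F\geq 0$. \emph{We apply it instead to a nearby
metric whose scalar curvature is not constant.} By the Schwarz lemma, $H_k$
exceeds its average by a definite amount on a small ball, and this ball depends
neither on $k\gg0$ nor on the nearby metric. As $\Aut(X,L)$ is discrete, we can
move the metric so that, to first order, $S-\widehat S$ is a positive bump in
that ball minus a constant. The right hand side is then strictly positive.

\begin{remark}
The idea of gaining strictness from a perturbation concentrated at a special
point is Stoppa's, and he credits the general perturbation strategy to Donaldson
and Sz\'ekelyhidi. The centre of our ball is the counterpart of his point $q$,
and the bump takes the place of the blowup. The description of such a point by
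orders of vanishing is close to \cite{gabor_filt}. The exponential decay that we
draw from the Schwarz lemma is the well known ``forbidden region'' of a partial
Bergman function \cite{berman}, \cite{ross_singer}, \cite{coman_marinescu}.
Pokorny and Singer \cite{pokorny_singer} applied these functions to the
stability of toric manifolds, following a proposal of Thomas and his coworkers.
Prescribed scalar curvature has also been related to K-stability by Sha
\cite{sha}, by variational methods. We have not found the present argument in
the literature.
\end{remark}

Apart from textbook material, the proof quotes two results:
\begin{enumerate}
\item the first two terms of the expansion of the Bergman function (Theorem
\ref{bergman});
\item the formula for the linearisation of the scalar curvature (Theorem
\ref{linear}).
\end{enumerate}
Everything else, including Proposition \ref{bound} and hence Donaldson's
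semistability theorem, is proved below.

\section{Some preliminary theory}\label{theory}

\begin{definition}[Test configuration]
A \emph{test configuration} $(\X,\LL)$ for $(X,L)$ consists of a flat projective
morphism $t:\X\to\cpx$, a relatively ample line bundle $\LL$, a $\cpx^*$-action
on $(\X,\LL)$ covering the standard action on $\cpx$, and an isomorphism
$(\X_1,\LL_1)\cong(X,L^r)$ for some $r>0$. It is \emph{trivial} if $\X$ is
equivariantly isomorphic to $X\times\cpx$ with the trivial action on $X$. It is
\emph{trivial in codimension $2$} if this holds after removing closed subsets of
codimension at least $2$.
\end{definition}

We let $\cpx^*$ act on functions and sections by pullback, so that $t$ has
weight $1$. For large $k$ the dimension and the total weight of
$H^0(\X_0,\LL_0^k)$ are polynomials
\[
d(k)=a_0k^n+a_1k^{n-1}+\dots,\qquad w(k)=b_0k^{n+1}+b_1k^n+\dots.
\]

\begin{definition}[Donaldson-Futaki invariant \cite{don_toric}]
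$F(\X)$ is the coefficient of $k^{-1}$ in the expansion of $w(k)/(k\,d(k))$.
Thus
\begin{equation}\label{futaki}
a_0F(\X)=b_1-b_0\,a_1/a_0.
\end{equation}
\end{definition}

With the dual action $b_0,b_1$ change sign, and the same number is written
$a_0^{-2}(b_0a_1-a_0b_1)$. It is unchanged if we replace $\LL$ by a power, or
twist the action on $\LL$ by a character. The hypotheses of Theorem \ref{main}
are unchanged if we replace $L$ by a power. So we assume throughout, and in
particular in Proposition \ref{bound}, that $r=1$ and that
$\RR=\bigoplus_k H^0(\X,\LL^k)$ is generated in degree one over $\cpx[t]$. Then
$R=\bigoplus_k R_k$, where $R_k=H^0(X,L^k)$, is generated in degree one and $L$
is very ample.

We use the standard description of a test configuration by a filtration
\cite{witt}, \cite{gabor_filt}. The action trivialises $(\X,\LL)$ over $\cpx^*$,
so by flatness $\RR\subset\RR[t^{-1}]=R[t,t^{-1}]$. Decomposing into weight
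spaces gives
\[
\RR_k=\bigoplus_{j\in\mathbb Z}t^jR_k^{\leq j}
\]
for an increasing filtration $R_k^{\leq j}$ of $R_k$. The \emph{weight} of a
nonzero $s\in R_k$ is the least $j$ with $s\in R_k^{\leq j}$. The weight of a
product is at most the sum of the weights of its factors. A basis of $R_k$ is
\emph{adapted} if it contains a basis of each $R_k^{\leq j}$. For large $k$ we
have
$H^0(\X_0,\LL_0^k)=\RR_k/t\RR_k=\bigoplus_j R_k^{\leq j}/R_k^{\leq j-1}$, so the
weights of an adapted basis add up to $w(k)$. An arbitrary basis has at most
$\dim R_k^{\leq j}$ members of weight $\leq j$, and therefore
\begin{equation}\label{anybasis}
\text{the weights of any basis of $R_k$ add up to at least $w(k)$.}
\end{equation}

Fix an adapted basis $x_0,\dots,x_N$ of $R_1$. After twisting by a character its
weights are $0=m_0\leq\dots\leq m_N$. The ring $\RR$ is generated by $t$ and the
$t^{m_i}x_i$, so
\begin{equation}\label{monomials}
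R_k^{\leq j}=\operatorname{Span}\{x_{i_1}\cdots x_{i_k}\ :\ m_{i_1}+\dots+m_{i_k}\leq j\}.
\end{equation}

\begin{definition}
Let $\mu\geq0$ be the least integer such that $R_1^{\leq\mu}$ has no base point
on $X$.
\end{definition}

By the Nullstellensatz $R_k=R_1^{\leq\mu}\cdot R_{k-1}$ for large $k$. Hence
there is an integer $C_0$ such that, for all $k$,
\begin{equation}\label{range}
\text{all weights in $R_k$ lie between $0$ and $\mu k+C_0$.}
\end{equation}

The next inequality is due to Donaldson (\cite{don_calabi} Sections 4 and 5),
who obtains it by flowing to the limit cycle. We give a direct proof, in which
the central fibre does not appear.

\begin{proposition}\label{chow}
Fix $k\geq1$ and a basis $s_1,\dots,s_d$ of $R_k$ with weights $w_1,\dots,w_d$.
Define $H_k$ by \eqref{Hk}, and let $\Omega\in c_1(L^k)$ be the pullback of the
Fubini-Study form under the embedding $[s_1:\dots:s_d]$. Then
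\[
\int_X H_k\frac{\Omega^n}{n!}\ \geq\ b_0k^n.
\]
\end{proposition}

\begin{proof}
Let $z(x)\in\cpx^d$ be a unit vector representing the image of $x\in X$, and let
$p$ be a large integer. In $(\cpx^d)^{\otimes p}$ let $\Pi_x$ be the orthogonal
projection onto the line through $z(x)^{\otimes p}$, and $P$ the orthogonal
projection onto the span $W$ of all these lines. For $I=(i_1,\dots,i_p)$ put
$s_I=s_{i_1}\cdots s_{i_p}$ and $w_I=w_{i_1}+\dots+w_{i_p}$. Let $A$ be the
diagonal operator with entries $w_I$. Then $\|A\|=O(p)$ and
$\tr(A\Pi_x)=pk\,H_k(x)$.

A linear form with coefficients $c_I$ vanishes on $W$ exactly when
$\sum c_Is_I=0$. So $W^*\cong R_{kp}$, with the $I$-th coordinate corresponding
to $s_I$. Let $B$ be a matrix whose columns are an orthonormal basis of $W$. The
Cauchy-Binet formula gives
\[
\det(B^*e^{\tau A}B)=\sum_{\mathcal I}|\det B_{\mathcal I}|^2
\exp\Big(\tau\sum_{I\in\mathcal I}w_I\Big),
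\]
where $\mathcal I$ runs over the sets of $\dim W$ rows. The coefficients
$|\det B_{\mathcal I}|^2$ add up to $1$, and vanish unless
$\{s_I\}_{I\in\mathcal I}$ is a basis of $R_{kp}$. Differentiating at $\tau=0$
and using \eqref{anybasis} we find
\begin{equation}\label{trace}
\tr(AP)\geq w(kp).
\end{equation}

Now compare $P$ with the Hermitian operator
$T=p^n\int_X\Pi_x\,\Omega^n/n!$, which satisfies $PT=TP=T$. Let $V=a_0k^n$ be
the volume of $\Omega$. Then $\tr T=Vp^n$ and $\tr P=d(kp)=Vp^n+o(p^n)$. The
function $|\langle z(x),z(y)\rangle|^2$ is less than $1$ off the diagonal, and
equals $1-\pi\ell^2+O(\ell^3)$ where $\ell$ is the $\Omega$-distance from $x$ to
$y$. Since $\int_{\cpx^n}e^{-p\pi|y|^2}=p^{-n}$, Laplace's method gives
\[
\tr T^2=p^{2n}\iint_{X\times X}|\langle z(x),z(y)\rangle|^{2p}\,
\frac{\Omega^n(x)}{n!}\frac{\Omega^n(y)}{n!}=Vp^n+o(p^n).
\]
Thus $\tr\big((T-P)^2\big)=\tr T^2-2\tr T+\tr P=o(p^n)$. As $T-P$ has rank
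$O(p^n)$, the Cauchy-Schwarz inequality shows that the absolute values of its
eigenvalues add up to $o(p^n)$. So $\tr(A(T-P))=o(p^{n+1})$, and by
\eqref{trace}
\[
p^{n+1}k\int_XH_k\frac{\Omega^n}{n!}=\tr(AT)\geq b_0(kp)^{n+1}+o(p^{n+1}).
\]
Divide by $kp^{n+1}$ and let $p\to\infty$.
\end{proof}

Every K\"ahler form $\om\in c_1(L)$ is the Chern form of a Hermitian metric $h$
on $L$, and $h^k$ and $\om^n/n!$ define an $L^2$ inner product on $R_k$. We
normalise the scalar curvature by
$S(\om)\,\om^n=\frac n2\operatorname{Ric}(\om)\wedge\om^{n-1}$, with
$\operatorname{Ric}(\om)\in c_1(X)$.

\begin{theorem}[Catlin \cite{catlin}, Zelditch \cite{zelditch}, Lu \cite{lu}]\label{bergman}
For an orthonormal basis $\{s_i\}$ of $R_k$, the Bergman function
$\rho_k=\sum_i|s_i|^2$ satisfies
\[
\rho_k=k^n+S(\om)k^{n-1}+O(k^{n-2})\quad\text{in }C^2(X)\text{ as }k\to\infty.
\]
\end{theorem}

Integrating gives $\widehat S=a_1/a_0$. From now on $H_k$ is defined by a basis
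that is both orthonormal and adapted; the Gram-Schmidt process provides one. By
\eqref{range},
\begin{equation}\label{Hbound}
0\leq H_k\leq\mu+C_0/k.
\end{equation}

\begin{proof}[Proof of Proposition \ref{bound}]
By the choice of basis $w(k)/k=\int_XH_k\,\rho_k\,\om^n/n!$. Dividing by $k^n$
and using Theorem \ref{bergman} and \eqref{Hbound},
\begin{equation}\label{expansion}
b_0+\frac{b_1}{k}=\int_XH_k\frac{\om^n}{n!}
+\frac1k\int_XH_k\,S(\om)\frac{\om^n}{n!}+O(k^{-2}).
\end{equation}
In particular
\begin{equation}\label{mean}
\lim_{k\to\infty}\int_XH_k\frac{\om^n}{n!}=b_0.
\end{equation}
Theorem \ref{bergman} also gives
$\Omega=k\om+\ddc\log\rho_k=k\big(\om+O(k^{-2})\big)$. So Proposition \ref{chow}
yields $\int_XH_k\,\om^n/n!\geq b_0-O(k^{-2})$, and \eqref{expansion} implies
\[
b_1\geq\int_XH_k\,S(\om)\frac{\om^n}{n!}-O(k^{-1}).
\]
Subtract $b_0\widehat S$ from both sides and apply \eqref{futaki} and
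\eqref{mean}.
\end{proof}

Finally we recall how the scalar curvature varies. For a smooth function
$\varphi$ let $\D\varphi=\bar\partial(\operatorname{grad}^{1,0}\varphi)$.

\begin{theorem}[see e.g. \cite{gabor_book} Section 4.1]\label{linear}
If $\om$ is cscK, then $\D^*\D$ is a real, self-adjoint, elliptic operator, and
for real $\varphi$
\[
\frac{d}{d\eps}\Big|_{\eps=0}S\big(\om+\eps\,\ddc\varphi\big)=-c\,\D^*\D\varphi,
\]
where $c>0$ depends only on the normalisations.
\end{theorem}

If $\D\varphi=0$, then $\operatorname{grad}^{1,0}\varphi$ is a holomorphic vector
field that lifts to $L$. So when $\Aut(X,L)$ (taken as usual modulo scalars) is
discrete, the kernel of $\D^*\D$ consists of the constants. By the Fredholm
alternative, \emph{every smooth real function of mean zero is then the first
variation of the scalar curvature in some direction $\varphi$}. This is our only
use of the hypothesis on automorphisms.

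\section{Proof of Theorem \ref{main}}
Let $\om\in c_1(L)$ be cscK, let $h$ be a metric on $L$ with Chern form $\om$,
and let $(\X,\LL)$ be a test configuration. Put $\delta=2^{-n-2}$. The following
proposition tells us where to place the bump. We prove it after deducing the
theorem.

\begin{proposition}\label{ball}
Suppose that $\mu>0$. Then
\begin{enumerate}
\item[(i)] $b_0\leq(1-2\delta)\mu\,a_0$;
\item[(ii)] there is a nonempty open set $U\subset X$ such that, for every smooth
positively curved metric $e^{-\psi}h$ with $|\psi|\leq1$, the functions $H_k$
defined by $e^{-\psi}h$ satisfy
\[
\liminf_{k\to\infty}\ \inf_UH_k\ \geq\ (1-\delta)\mu.
\]
\end{enumerate}
\end{proposition}

\noindent\emph{The case $\mu>0$.}
Choose a smooth function $\chi\geq0$, supported in $U$, of mean $1$ with respect
to $\om^n$. By Theorem \ref{linear} and the remarks following it, there is a
smooth real function $\varphi$ such that the Chern form
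$\om_\eps=\om+\eps\,\ddc\varphi$ of $e^{-\eps\varphi}h$ satisfies
\[
S(\om_\eps)-\widehat S=\eps(\chi-1)+O(\eps^2)
\]
uniformly on $X$. Fix $\eps>0$ so small that $\om_\eps$ is K\"ahler and
$|\eps\varphi|\leq1$, and define $H_k$ using $e^{-\eps\varphi}h$. Below, $C$ and
$C'$ are independent of $\eps$. Proposition \ref{bound} for $\om_\eps$, together
with \eqref{Hbound}, gives
\[
a_0F(\X)\ \geq\ \eps\,\limsup_{k\to\infty}\int_XH_k\,(\chi-1)\frac{\om_\eps^n}{n!}
\ -\ C\mu\,\eps^2.
\]
We have $\int_X\chi\,\om_\eps^n/n!=a_0+O(\eps)$. So Proposition \ref{ball}, and
\eqref{mean} for $\om_\eps$, give
\begin{align*}
a_0F(\X)&\geq\eps\Big((1-\delta)\mu\int_X\chi\frac{\om_\eps^n}{n!}-b_0\Big)-C\mu\,\eps^2\\
&\geq\mu\,(\delta a_0\,\eps-C'\eps^2).
\end{align*}
Taking $\eps$ small we conclude that $F(\X)>0$.

\medskip
\noindent\emph{The case $\mu=0$.}
This is the degenerate case of \cite{stoppa}, \cite{stoppa_note}, and it does not
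involve the metric. By \eqref{range},
\[
t^{C_0}R[t]\subset\RR\subset R[t].
\]
So the $\RR$-module $R[t]$ is isomorphic to an ideal of $\RR$, hence is finitely
generated. The inclusion therefore defines a finite, birational, equivariant
morphism $\nu:X\times\cpx\to\X$ from the trivial test configuration. The
coherent sheaf $\mathcal Q=\nu_*\olo_{X\times\cpx}/\olo_\X$ is supported on the
central fibre, and $\nu$ is an isomorphism away from its support. The Hilbert
polynomial of $\mathcal Q$ is
\[
\dim\big(R_k[t]/\RR_k\big)=\sum_{j\geq0}\dim\big(R_k/R_k^{\leq j}\big)=w(k).
\]
Since $\dim\X_0=n$ we get $b_0=0$ and $a_0F(\X)=b_1\geq0$, with equality exactly
when the support of $\mathcal Q$ has dimension at most $n-1$. In that event $\X$,
which has dimension $n+1$, is trivial in codimension $2$. Finally, if $\X$ is
normal then $\nu$ is an isomorphism and $\X$ is trivial.

\medskip
Theorem \ref{main} is now reduced to Proposition \ref{ball}.

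\begin{proof}[Proof of Proposition \ref{ball}]
(i) The section $x_0$ has weight $0$. By \eqref{range}, the weights in the
$d(k)$-dimensional subspace $x_0^kR_k\subset R_{2k}$ are at most $\mu k+C_0$,
while all weights in $R_{2k}$ are at most $2\mu k+C_0$. Extend a basis of this
subspace to a basis of $R_{2k}$. Then \eqref{anybasis} gives
\[
w(2k)\leq(2\mu k+C_0)\,d(2k)-\mu k\,d(k).
\]
Comparing the coefficients of $k^{n+1}$ we get
$2^{n+1}b_0\leq(2^{n+1}-1)\mu a_0$, which is (i).

(ii) By the minimality of $\mu$, there is a point $q\in X$ at which every $x_i$
with $m_i<\mu$ vanishes. The $m_i$ are nonnegative, so a monomial
$x_{i_1}\cdots x_{i_k}$ with $m_{i_1}+\dots+m_{i_k}\leq(1-\delta)\mu k$ has at
least $\delta k$ such factors. By \eqref{monomials}, every section in $R_k$ of
weight at most $(1-\delta)\mu k$ vanishes at $q$ to order at least $\delta k$.

Choose holomorphic coordinates $y$ centred at $q$ and a holomorphic frame
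$\sigma$ of $L$, both defined near the closed ball $\{|y|\leq1\}$. There is
$K\geq1$ such that $K^{-1}\leq|\sigma|\leq K$ on this ball for all the metrics
$e^{-\psi}h$ with $|\psi|\leq1$. Set
\[
U=\{K^2|y|^\delta<1/2\}.
\]
Now fix a positively curved metric of this kind, with Bergman function $\rho_k$
and adapted orthonormal basis $\{s_i\}$. Suppose that
$w_i\leq(1-\delta)\mu k$, and write $s_i=f\sigma^k$. On the ball
$|f|^2\leq K^{2k}\sup_X\rho_k$, and the Schwarz lemma on lines through the origin
gives $|f(y)|\leq|y|^{\delta k}\sup|f|$. So on $U$
\[
|s_i|^2\leq(K^2|y|^\delta)^{2k}\sup_X\rho_k\leq4^{-k}\sup_X\rho_k.
\]
There are $O(k^n)$ such indices $i$, and $\sup_X\rho_k/\inf_X\rho_k\to1$ by
Theorem \ref{bergman}. On $U$ these indices therefore contribute
$O(k^n4^{-k})$ to the sum $\sum_i|s_i|^2/\rho_k=1$. Their weights are
nonnegative and all the other weights exceed $(1-\delta)\mu k$, so
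\[
H_k\geq(1-\delta)\mu\,\big(1-O(k^n4^{-k})\big)\quad\text{on }U.\qedhere
\]
\end{proof}

\begin{remark}
The choices are made in the order $U,\chi,\varphi,\eps$, and only then does $k$
tend to infinity. Theorem \ref{bergman} is thus applied to a single smooth
metric, and no uniformity in its error term is needed.
\end{remark}

\begin{remark}
By compactness $U$ can be taken to contain a ball about $q$ whose radius is
independent of $q$, so finitely many functions $\chi$ suffice. The proof then
gives $F(\X)\geq c\mu$, with one constant $c=c(X,L,\om)>0$, for all test
configurations with $r=1$ and $\RR$ generated in degree one. The constant
changes when $L$ is replaced by a power. So the argument does not recover
uniform K-stability, which is known by \cite{bdl}, \cite{bhj}.
\end{remark}

\begin{example}[Conics]
The two degenerations of a conic illustrate the two cases above, and the sign
convention. Let $(X,L)=(\proj^1,\olo(2))$ with coordinates $[u:v]$, so that
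$d(k)=2k+1$. Giving $u^2,uv,v^2$ the weights $0,1,0$ degenerates the conic to a
double line. Here $\mu=0$, $w(k)=k$ and $F=1/2$. The weights $0,0,1$ degenerate
it to a pair of lines. Now $\mu=1$, $q=[0:1]$, and $u^jv^{2k-j}$ has weight
$\max(k-j,0)$, so the sections of low weight are those that vanish to high order
at $q$. In this case $w(k)=k(k+1)/2$ and $F=1/8$.
\end{example}

\begin{thebibliography}{99}

\bibitem{arezzo} C. Arezzo and F. Pacard, \emph{Blowing up and desingularizing
constant scalar curvature K\"ahler manifolds}, Acta Math. 196 (2006), 179--228.

\bibitem{berman} R. Berman, \emph{Bergman kernels and equilibrium measures for
line bundles over projective manifolds}, Amer. J. Math. 131 (2009), 1485--1524.

\bibitem{bdl} R. Berman, T. Darvas and C. H. Lu, \emph{Regularity of weak
minimizers of the K-energy and applications to properness and K-stability},
Ann. Sci. \'Ec. Norm. Sup\'er. 53 (2020), 267--289.

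\bibitem{bhj} S. Boucksom, T. Hisamoto and M. Jonsson, \emph{Uniform K-stability
and asymptotics of energy functionals in K\"ahler geometry}, J. Eur. Math. Soc.
21 (2019), 2905--2944.

\bibitem{catlin} D. Catlin, \emph{The Bergman kernel and a theorem of Tian}, in
Analysis and geometry in several complex variables (Katata, 1997), Birkh\"auser,
1999, 1--23.

\bibitem{coman_marinescu} D. Coman and G. Marinescu, \emph{On the first order
asymptotics of partial Bergman kernels}, arXiv:1601.00241.

\bibitem{dervan_ross} R. Dervan and J. Ross, \emph{K-stability for K\"ahler
manifolds}, Math. Res. Lett. 24 (2017), 689--739.

\bibitem{don_toric} S. K. Donaldson, \emph{Scalar curvature and stability of
toric varieties}, J. Differential Geom. 62 (2002), 289--349.

\bibitem{don_calabi} S. K. Donaldson, \emph{Lower bounds on the Calabi
functional}, J. Differential Geom. 70 (2005), 453--472.

\bibitem{lixu} C. Li and C. Xu, \emph{Special test configuration and K-stability
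of Fano varieties}, Ann. of Math. 180 (2014), 197--232.

\bibitem{lu} Z. Lu, \emph{On the lower order terms of the asymptotic expansion
of Tian-Yau-Zelditch}, Amer. J. Math. 122 (2000), 235--273.

\bibitem{mabuchi} T. Mabuchi, \emph{K-stability of constant scalar curvature
polarization}, arXiv:0812.4093.

\bibitem{pokorny_singer} F. T. Pokorny and M. Singer, \emph{Toric partial
density functions and stability of toric varieties}, Math. Ann. 358 (2014),
879--923.

\bibitem{ross_singer} J. Ross and M. Singer, \emph{Asymptotics of partial
density functions for divisors}, arXiv:1312.1145.

\bibitem{sha} Z. Sha, \emph{Positive scalar curvature K\"ahler metrics and
shifted K-stability}, arXiv:2608.20030.

\bibitem{dyrefelt} Z. Sj\"ostr\"om Dyrefelt, \emph{On K-polystability of cscK
manifolds with transcendental cohomology class}, arXiv:1711.11482.

\bibitem{stoppa} J. Stoppa, \emph{K-stability of constant scalar curvature
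K\"ahler manifolds}, Adv. Math. 221 (2009), 1397--1408; arXiv:0803.4095.

\bibitem{stoppa_blowups} J. Stoppa, \emph{Unstable blowups}, J. Algebraic Geom.
19 (2010), 1--17.

\bibitem{stoppa_note} J. Stoppa, \emph{A note on the definition of K-stability},
arXiv:1111.5826.

\bibitem{gabor_book} G. Sz\'ekelyhidi, \emph{An introduction to extremal
K\"ahler metrics}, Graduate Studies in Mathematics 152, Amer. Math. Soc., 2014.

\bibitem{gabor_filt} G. Sz\'ekelyhidi, \emph{Filtrations and
test-configurations}, with an appendix by S. Boucksom, Math. Ann. 362 (2015),
451--484.

\bibitem{witt} D. Witt Nystr\"om, \emph{Test configurations and Okounkov
bodies}, Compos. Math. 148 (2012), 1736--1756.

\bibitem{zelditch} S. Zelditch, \emph{Szeg\H{o} kernels and a theorem of Tian},
Internat. Math. Res. Notices (1998), no. 6, 317--331.

\end{thebibliography}
\end{document}
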